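\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsfonts,amsmath,amssymb,theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\trace}{\operatorname{trace}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{Ex}[Thm]{Example}}

\def\pf{\noindent {\it Proof.}\hskip 8pt}
\def\qed{\hspace*{\fill}$\square$\vskip 10pt}

\begin{document}

\title{The spectrum of the transfer operators and the zeros of the dynamical
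zeta function for the Kac-Baker models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a zeta function is a quotient of Fredholm determinants, its zeros and poles
are governed by eigenvalue conditions. One may then hope that a hidden
selfadjointness confines them to a few lines, as happens for the Selberg zeta
function of a compact surface. The Kac-Baker models (see \cite{Ka59},
\cite{Ba61}) test this hope in a situation with no arithmetic background. They
are chains of Ising spins whose interaction is a sum of $m\ge1$ exponentials,
with strengths $J_l>0$ and decay rates $\lambda_l=e^{-\gamma_l}\in\,]0,1[$.
Their partition functions and their Ruelle zeta function are
\[
Z_n(\beta)=\sum_{\xi}\exp\Big(\beta\sum_{i=0}^{n-1}\sum_{j=1}^\infty
\xi_i\xi_{i+j}\sum_{l=1}^mJ_l\lambda_l^j\Big),\qquad
\zeta_R(z,\beta)=\exp\sum_{n=1}^\infty\frac{z^n}{n}Z_n(\beta),
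\]
where $\xi$ runs through the sequences of signs with period $n$.

To keep the formulas short, we take products, quotients, roots and scalar powers
of vectors componentwise. We write $u\cdot v=\sum u_lv_l$, and
$\lambda^k=\prod\lambda_l^{k_l}$ if the exponent $k$ is a vector.

Two transfer operators belong to these models. The Ruelle operator
\[
\cL_\beta g(z)=e^{\beta J\cdot z}g(\lambda z+\lambda)
+e^{-\beta J\cdot z}g(\lambda z-\lambda)
\]
acts on the space $B(D)$ of functions which are holomorphic on a polydisc $D$
about $0$, with radii larger than $\lambda_l/(1-\lambda_l)$, and continuous on
$\overline D$. It is nuclear of order zero and entire in $\beta$, and $\zeta_R$
is continued meromorphically by
\begin{equation}\label{zeta}
\zeta_R(z,\beta)=\prod_{\alpha\in\{0,1\}^m}
\det(1-z\lambda^\alpha\cL_\beta)^{-(-1)^\alpha},
\qquad (-1)^\alpha:=(-1)^{\alpha_1+\dots+\alpha_m}
\end{equation}
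(see \cite{Ma80} and \cite[\S2]{HiMa02}). We put
$\zeta_R(\beta)=\zeta_R(1,\beta)$. The Kac-Gutzwiller operator $\cG_\beta$
(see \cite{Ka59}, \cite{Gu82}) is an integral operator on $L^2(\R^m)$, whose
kernel is recalled in (\ref{KG}).

The main theorem of J.~Hilgert and D.~Mayer in \cite{HiMa01} says that, for
$m=1$ and real $\beta$, the two operators have the same eigenvalues, and that
the Segal-Bargmann transform relates their eigenfunctions. In \cite{HiMa02} they
extended it to all $m$. It does not say where the eigenvalues are. The
asymptotics of a fixed number of them as $\beta\to\pm\infty$ were found by
B.~Moritz \cite{Mo89} for $m=1$ and in \cite{HiMa02} for general $m$, but only
for decay rates up to $\frac12$. They are conjectured in \cite{HiMa01} to hold
without this restriction. Since the factors in (\ref{zeta}) may cancel, the
existence of infinitely many real zeros of $\zeta_R$ was obtained in
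\cite{HiMa02} only for generic parameters in the restricted range. For
$\lambda_l=\frac12$ both papers also exhibit ``trivial'' zeros on a vertical
line. They suggest an analogue of the Riemann hypothesis, according to which
there are no zeros off this line and the real axis. Later work of Hilgert and
F.~Rilke (\cite{Ri06}, \cite{HiRi08}) carries the Fock space method and the
meromorphic continuation over to much more general spin chains. To our knowledge
the questions about eigenvalues and zeros have remained open.

In this paper we add a third operator to the correspondence, and from it the
common spectrum can be read off. Put
\[
a=\sum_l\frac{J_l\lambda_l}{1-\lambda_l},\qquad
b=\sum_l\frac{J_l\lambda_l}{1+\lambda_l}.
\]
Theorem \ref{main} holds for all parameters and all complex $\beta\ne0$. It
identifies the generalized eigenspaces of $\cG_\beta$ and $\cL_\beta$ with those
of $(A+V)\oplus(A-V)$, where $A$ is diagonal with entries $e^{a\beta}\lambda^k$
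and the norm of $V$ is known exactly. For $m=1$ it shows, for example, that the
even and odd eigenvalues satisfy
\[
|\rho_i^\pm-\lambda^ie^{a\beta}|\le e^{-b\beta}
\qquad\text{for all } i\ge0,\ \beta>0,\ 0<\lambda<1 .
\]
The conjectured asymptotics follow for all decay rates and for both signs of
$\beta$ (see also Proposition \ref{negative}).

The error is uniform in $i$, so the theorem also controls the eigenvalues near
$1$, on which the zeros of $\zeta_R$ depend. In Theorem \ref{zeros} we deduce the
following for \emph{every} $m$, $J$ and $\lambda$.
\begin{enumerate}
\item[(1)] $\zeta_R$ has infinitely many real zeros and poles.
\item[(2)] The suggested Riemann hypothesis is false: no finite union of lines
contains the zeros. Their number in $|\beta|\le T$ is at least of order $T^2$.
\item[(3)] Under a weak Diophantine condition this number is exactly of order
$T^{m+1}$. The condition always holds if $m=1$, and it holds for almost all
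$\lambda$ if $m>1$.
\end{enumerate}
The zeros we find lie in a sector around the positive axis; we do not study
cancellations in the left half plane. Each of these zeros is exponentially close
to a pole, which makes it hard to detect numerically. The main work, in Sections
\ref{elements} and \ref{cancel}, is to show that the two do not coincide.

Throughout, $C$ denotes positive constants which depend only on $m,J,\lambda$
and may change from line to line, and $|k|$ is the maximum norm of a vector $k$.
For the standard facts on singular values and determinants we refer to
\cite{Si05}.

\section{Composition Operators on Fock Space}

Let $\cF$ be the Hilbert space of entire functions on $\C^m$ which are square
integrable for the weight $\pi^{-m}e^{-z\cdot\bar z}$. The monomials
$e_k=z^k/\sqrt{k!}$, $k\in\N_0^m$, form an orthonormal basis. The space $\cE$ of
entire functions of exponential type is contained in $\cF$ and in $B(D)$. For
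$u,\mu,v\in\C^m$ we set
\[
T(u,\mu,v)F(z)=e^{u\cdot z}F(\mu z+v),\qquad
\Gamma_\mu=T(0,\mu,0),\qquad P=\Gamma_{-1}.
\]
These operators preserve $\cE$, and they are bijective on $\cE$ if no $\mu_l$
vanishes. One has
\begin{equation}\label{sandwich}
\Gamma_{t}\,T(u,\mu,v)\,\Gamma_{t'}=T(tu,\,t\mu t',\,t'v).
\end{equation}
The Weyl operators $W_y=e^{-y\cdot\bar y/2}T(y,1,-\bar y)$ are unitary on $\cF$.
The three lemmas of this section are of a familiar kind; for the first one
compare \cite[\S4]{HiRi08}.

\begin{Lemma}\label{singular}
For $\mu\in\,]-1,1[^m$ the operator $T(u,\mu,v)$ is of trace class on $\cF$. Its
singular values are
\[
|\mu^k|\,\exp\sum_l\frac{|u_l|^2+|v_l|^2+2\mu_l\Re(u_lv_l)}{2(1-\mu_l^2)},
\qquad k\in\N_0^m.
\]
\end{Lemma}

\pf The operator is a tensor product, so let $m=1$. Choose $y,w$ with
$u=y-\mu w$ and $\bar v=w-\mu y$. Then
\begin{gather*}
W_y\Gamma_\mu W_{-w}
=\exp\left(-\tfrac12|y|^2-\tfrac12|w|^2+\mu\bar yw\right)T(u,\mu,v),\\
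|u|^2+|v|^2+2\mu\Re(uv)=(1-\mu^2)\left(|y|^2+|w|^2-2\mu\Re(\bar yw)\right).
\end{gather*}
The claim follows from $\Gamma_\mu e_k=\mu^ke_k$. \qed

\begin{Lemma}\label{swap}
Let $Y\colon E_1\to E_2$ and $X\colon E_2\to E_1$ be linear maps and $\rho\ne0$.
Then $Y$ maps $\ker(XY-\rho)^n$ bijectively onto $\ker(YX-\rho)^n$, and $X$ is a
bijection in the opposite direction.
\end{Lemma}

\pf The maps $Y$ and $X$ carry the two kernels into each other. On these kernels
$XY$ and $YX$ differ from $\rho$ by nilpotent maps, so they are invertible. \qed

\begin{Lemma}\label{type}
Let $\rho\ne0$, and let $S$ be a finite linear combination of operators
$T(u,\mu,v)$ with $|\mu|<1$. Every entire solution of $(S-\rho)^nF=0$ lies in
$\cE$. So does every solution $g\in B(D)$ of $(\cL_\beta-\rho)^ng=0$.
\end{Lemma}

\pf By induction on $n$ we may assume $(S-\rho)F\in\cE$. Then
$M(R)=1+\max_{|z|\le R}|F(z)|$ satisfies $M(R)\le e^{c_0R}M(\vartheta R)$ for
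large $R$, with some $c_0>0$ and $\vartheta<1$. Iteration gives $\ln M(R)=O(R)$.

Similarly we may assume that $g_1=(\cL_\beta-\rho)g$ is entire. The equation
$\rho g=\cL_\beta g-g_1$ continues $g$ from radii $R_l$ to radii
$R_l/\lambda_l-1$. Since $R_l>\lambda_l/(1-\lambda_l)$, the iterated radii tend
to infinity. So $g$ is entire and the first part applies. \qed

Let $\cM_\lambda$ be the operator on $L^2(\R^m)$ with the Mehler kernel
\[
\cM_\lambda(\xi,\eta)=\prod_l\frac1{\sqrt{2\pi(1-\lambda_l^2)}}
\exp\Big(-\frac{(1+\lambda_l^2)(\xi_l^2+\eta_l^2)-4\lambda_l\xi_l\eta_l}
{4(1-\lambda_l^2)}\Big).
\]
The Segal-Bargmann transform
\[
\cB f(z)=(2\pi)^{-m/4}\int_{\R^m}f(\xi)
\exp\left(\xi\cdot z-\tfrac12z\cdot z-\tfrac14\xi\cdot\xi\right)d\xi
\]
is unitary from $L^2(\R^m)$ onto $\cF$, and Mehler's formula says that
$\cB\cM_\lambda=\Gamma_\lambda\cB$ (see \cite[Chapter 1]{Fo89}, with rescaled
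variables). The integral still converges if $f\in L^2$ is multiplied by a
function of exponential growth, and for $s\in\C^m$ it gives
\begin{equation}\label{Bexp}
\cB(e^{s\cdot\xi}f)=e^{s\cdot s/2}\,T(s,1,s)\,\cB f.
\end{equation}

\section{A Normal Form for the Transfer Operators}

Let $\beta\in\C\setminus\{0\}$. Fix $\sqrt\beta$, taking the principal value if
$\Re\beta>0$, and put $s=\sqrt\beta\sqrt J$. Let $\varphi(\xi)$ be any
measurable square root of $\cosh(s\cdot\xi)$. The Kac-Gutzwiller operator has
the kernel
\begin{equation}\label{KG}
\cG_\beta(\xi,\eta)=2e^{-s\cdot s/2}\varphi(\xi)\cM_\lambda(\xi,\eta)\varphi(\eta).
\end{equation}
For real $\beta$ this is the operator of \cite{HiMa01} and \cite{HiMa02}.
We introduce the vectors
\[
x=\frac{4J\lambda}{(1-\lambda)^2},\qquad u=\frac{2s\sqrt\lambda}{1-\lambda},
\qquad\text{so that } u^2=\beta x,
\]
and the operators
\[
Q=e^{-u\cdot u/2}\,T(u,-1,u),\qquad A=e^{a\beta}\Gamma_\lambda,\qquad
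V=e^{a\beta}\Gamma_{\sqrt\lambda}\,Q\,\Gamma_{\sqrt\lambda}.
\]
Thus $Ae_k=A_ke_k$ with $A_k=A_k(\beta)=e^{a\beta}\lambda^k$. Let $\cE^+$ and
$\cE^-$ be the spaces of even and odd functions in $\cE$. Both are preserved by
$\cL_\beta$, and we call the corresponding eigenvalues even and odd.

The exponential factor in the following substitution already occurs in the
argument of Moritz (see \cite[\S5]{HiMa01}). We gain over that argument by also
rescaling and by placing one factor $\Gamma_{\sqrt\lambda}$ on each side of $Q$.

\begin{Prop}\label{factor}
Put $U=T\big(\frac{s^2}{1-\lambda},-\frac{s}{\sqrt\lambda},\frac u2\big)$ and
\[
X_\pm=(1\pm P)U\Gamma_{\sqrt\lambda}\colon\cE\to\cE^\pm,\qquad
Y_\pm=e^{a\beta}\Gamma_{\sqrt\lambda}U^{-1}\colon\cE^\pm\to\cE.
\]
Then $X_\pm Y_\pm=\cL_\beta|_{\cE^\pm}$ and $Y_\pm X_\pm=A\pm V$.
\end{Prop}

\pf With $L=T(s^2,\lambda,\lambda)$ we have $\cL_\beta=L+PLP$, which equals
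$(1\pm P)L$ on $\cE^\pm$. Using $\frac u2-s\sqrt\lambda=\lambda\frac u2$ and
$\frac{us}{\sqrt\lambda}=\frac{2s^2}{1-\lambda}$ we find
\begin{align*}
LUF(z)&=e^{a\beta}e^{\frac{s^2}{1-\lambda}\cdot z}
F\Big(\lambda\Big(\frac u2-\frac{sz}{\sqrt\lambda}\Big)\Big)=UAF(z),\\
PUF(z)&=e^{-\frac{s^2}{1-\lambda}\cdot z}
F\Big(\frac u2+\frac{sz}{\sqrt\lambda}\Big)=UQF(z).
\end{align*}
The first identity gives $X_\pm Y_\pm=(1\pm P)L$. The second gives
$Y_\pm X_\pm=e^{a\beta}\Gamma_{\sqrt\lambda}(1\pm Q)\Gamma_{\sqrt\lambda}$. \qed

\begin{Prop}\label{norm}
The singular values of $V$ on $\cF$ are the numbers
$\varepsilon(\beta)\lambda^k$, where
\[
\varepsilon(\beta)=\exp\big(-b\Re\beta+c\,(|\beta|-\Re\beta)\big),\qquad
c=\sum_l\frac{\lambda_lx_l}{1-\lambda_l^2}.
\]
\end{Prop}

\pf By (\ref{sandwich}) we have
$V=e^{a\beta-u\cdot u/2}T(\sqrt\lambda u,-\lambda,\sqrt\lambda u)$. By Lemma
\ref{singular} the singular values are $\|V\|\,|\lambda^k|$, with
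\begin{equation}\label{Vnorm}
\|V\|=|e^{a\beta}|\exp\sum_l\Big(-\frac{1-|\lambda_l|}{2(1+|\lambda_l|)}\Re u_l^2
+\frac{|\lambda_l|}{1-\lambda_l^2}\big(|u_l|^2-\Re u_l^2\big)\Big).
\end{equation}
Now use $u^2=\beta x$ and
$\sum_l\frac{x_l(1-\lambda_l)}{2(1+\lambda_l)}
=\sum_l\frac{2J_l\lambda_l}{1-\lambda_l^2}=a+b$. \qed

For $\Re\beta>0$ the matrix elements of $V$ are holomorphic and its trace norm is
locally bounded. Hence $V$ is a holomorphic family of trace class operators
there.

\begin{Thm}\label{main}
Let $m,J,\lambda$ be arbitrary, $\beta,\rho\in\C\setminus\{0\}$ and $n\ge1$.
\begin{enumerate}
\item[{\rm(1)}] The operator $\cG_\beta$ is of trace class, and
$g(z)=\cB(\varphi f)(sz)$ defines an isomorphism $f\mapsto g$ from
$\ker(\cG_\beta-\rho)^n$ onto $\ker(\cL_\beta-\rho)^n$.
\item[{\rm(2)}] The formula
\[
g(z)=e^{\frac{\beta J}{1-\lambda}\cdot z}\,
\Psi\Big(\frac{s\lambda}{1-\lambda}-sz\Big)
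\pm e^{-\frac{\beta J}{1-\lambda}\cdot z}\,
\Psi\Big(\frac{s\lambda}{1-\lambda}+sz\Big)
\]
defines an isomorphism $\Psi\mapsto g$ from $\ker(A\pm V-\rho)^n\subset\cF$ onto
the even, respectively odd, part of $\ker(\cL_\beta-\rho)^n$.
\item[{\rm(3)}] The common spectrum of $\cG_\beta$ and $\cL_\beta$ lies within
distance $\varepsilon(\beta)$ of $\{0\}\cup\{A_k\mid k\in\N_0^m\}$, and
\begin{equation}\label{dets}
\det(1-z\cG_\beta)=\det(1-z\cL_\beta)=\det(1-z(A+V))\det(1-z(A-V)).
\end{equation}
\item[{\rm(4)}] Let $\beta>0$, and let $\mu_0\ge\mu_1\ge\dots$ list the numbers
$\lambda^k$, $k\in\N_0^m$. The nonzero even and odd eigenvalues, repeated
according to multiplicity, form two sequences
$\rho_0^\pm\ge\rho_1^\pm\ge\dots>0$, and
\[
|\rho_i^\pm-\mu_ie^{a\beta}|\le e^{-b\beta}\qquad\text{for all } i\ge0.
\]
\end{enumerate}
\end{Thm}

\pf (1) This is the calculation of \cite{HiMa01}, arranged so that $\beta$ need
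not be real. Let $X$ and $Y$ be the operators with kernels
$2e^{-s\cdot s/2}\varphi(\xi)\cM_{\sqrt\lambda}(\xi,\eta)$ and
$\cM_{\sqrt\lambda}(\xi,\eta)\varphi(\eta)$. These kernels have Gaussian decay,
so $X$ and $Y$ are Hilbert-Schmidt and $\cG_\beta=XY$ is of trace class. The
identity $\cB Yf=\Gamma_{\sqrt\lambda}\cB(\varphi f)$ holds for $f$ of compact
support. It extends to all $f\in L^2$, since at each $z$ both sides are
continuous in $f$. With (\ref{Bexp}) and (\ref{sandwich}) it gives
\[
H:=\cB YX\cB^{-1}=T(s\sqrt\lambda,\lambda,s\sqrt\lambda)
+T(-s\sqrt\lambda,\lambda,-s\sqrt\lambda).
\]
By Lemma \ref{swap}, $\cB Y$ maps $\ker(\cG_\beta-\rho)^n$ bijectively onto
$\ker(H-\rho)^n$. By (\ref{sandwich}) we have
$\Gamma_{s/\sqrt\lambda}H=\cL_\beta\Gamma_{s/\sqrt\lambda}$ on $\cE$. So by Lemma
\ref{type} the operator $\Gamma_{s/\sqrt\lambda}$ maps $\ker(H-\rho)^n$
bijectively onto $\ker(\cL_\beta-\rho)^n$. The composite map is
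$f\mapsto\Gamma_s\cB(\varphi f)$.

(2) All these kernels lie in $\cE$ by Lemma \ref{type}, and the formula says
$g=X_\pm\Psi$. Apply Proposition \ref{factor} and Lemma \ref{swap}.

(3) The first claim holds because $A$ is normal and $\|V\|=\varepsilon(\beta)$.
Each determinant is the product of the factors $1-z\rho$ over the nonzero
eigenvalues, with algebraic multiplicities; for $\cL_\beta$ see \cite{Gr55}. So
(\ref{dets}) follows from (1) and (2).

(4) Now $u$ is real and $Q=W_{u/2}PW_{u/2}^{-1}$. Hence $\frac12(1\pm Q)$ are
orthogonal projections of infinite rank. Since $\Gamma_{\sqrt\lambda}$ is
selfadjoint and injective, $A\pm V$ are nonnegative operators of infinite rank.
By the min-max principle their $i$-th eigenvalues differ from that of $A$ by at
most $\|V\|=e^{-b\beta}$. \qed

\begin{Prop}\label{negative}
Put $b'=\sum_l2J_l\lambda_l(1-\lambda_l)/(1+\lambda_l)^3$. Suppose that
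$\mu=(-\lambda)^k$ for exactly $d\ge1$ indices $k$, and fix a sufficiently small
disc about $\mu$. For all sufficiently negative $\beta$, exactly $d$ of the even
$(+)$, respectively odd $(-)$, eigenvalues $\rho$ have $\pm e^{b\beta}\rho$ in
this disc, counted with multiplicity. They satisfy
\[
|\pm e^{b\beta}\rho-\mu|\le e^{-b'|\beta|}.
\]
\end{Prop}

\pf On $\cE^\pm$ we have $\cL_\beta=\pm\cL_\beta P$, and $\cL_\beta P$ is
$\cL_\beta$ with $\lambda$ replaced by $-\lambda$. Proposition \ref{factor} and
formula (\ref{Vnorm}) remain valid after this replacement, for any fixed choice
of $\sqrt{-\lambda}$. It turns $a$ into $-b$, and $u^2$ into the positive vector
$4|\beta|J\lambda/(1+\lambda)^2$. By Lemmas \ref{swap} and \ref{type} the numbers
$\pm e^{b\beta}\rho$ are therefore the nonzero eigenvalues of a perturbation of
the selfadjoint operator $\Gamma_{-\lambda}$ by an operator of norm
$e^{-b'|\beta|}$. This gives the estimate. The count follows from the continuity
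of the Riesz projection for the disc. \qed

\section{Matrix Elements and Laguerre Polynomials}\label{elements}

Define $Q_{kj}=Q_{kj}(\beta)$ by $Qe_j=\sum_kQ_{kj}e_k$. Then
$Q_{kj}=\prod_lh_{k_lj_l}(u_l)$, where in one variable
\begin{equation}\label{hgen}
\sum_{k,j\ge0}h_{kj}(u)\frac{z^kw^j}{\sqrt{k!\,j!}}=e^{-u^2/2+uz+uw-zw}.
\end{equation}
In particular $Q_{kj}=Q_{jk}$, and $Q_{kj}^2$ is entire in $\beta$. Entries with
a negative index are understood to be zero. The alternating product (\ref{zeta})
will lead us to the quantities
\[
d_{kj}=\sum_{\alpha\in\{0,1\}^m}(-1)^\alpha Q_{k-\alpha,j-\alpha}^2
=\prod_l\big(h_{k_lj_l}(u_l)^2-h_{k_l-1,j_l-1}(u_l)^2\big).
\]

For $t,t'\in\,]0,1[^m$, formula (\ref{sandwich}) and Lemma \ref{singular} give
the squared Hilbert-Schmidt norm of $\Gamma_{\sqrt t}Q\Gamma_{\sqrt{t'}}$:
\begin{multline}\label{HS}
\sum_{k,j}t^kt'^j|Q_{kj}|^2=\prod_l\frac1{1-t_lt_l'}
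\exp\Big(-x_l\frac{(1-t_l)(1-t_l')}{1-t_lt_l'}\Re\beta\\
+x_l\frac{t_l+t_l'}{1-t_lt_l'}(|\beta|-\Re\beta)\Big).
\end{multline}

\begin{Prop}\label{Laguerre}
In terms of the Laguerre polynomials $L_n^{(\nu)}$ one has
\[
Q_{kk}^2=\prod_le^{-\beta x_l}L^{(0)}_{k_l}(\beta x_l)^2,\qquad
\sum_jd_{kj}\lambda^j=\lambda^ke^{-4a\beta}\prod_lL_{k_l}^{(-1)}(-4J_l\beta).
\]
On every vertical line in the $\beta$-plane, the modulus of each of these two
functions is smallest at the real point.
\end{Prop}

\pf Expanding (\ref{hgen}) gives $h_{kk}(u)=(-1)^ke^{-u^2/2}L^{(0)}_k(u^2)$. For
$\beta>0$ the $Q_{kj}$ are real, so (\ref{HS}) with $t'=\lambda$ yields
\[
\sum_{k,j}t^k\lambda^jd_{kj}
=\exp\Big(-\beta\sum_lx_l\frac{(1-t_l)(1-\lambda_l)}{1-t_l\lambda_l}\Big)
=e^{-4a\beta}\exp\sum_l\frac{4J_l\beta\,t_l\lambda_l}{1-t_l\lambda_l}.
\]
Compare this with $\sum_nL_n^{(-1)}(y)t^n=e^{-yt/(1-t)}$. The resulting identity
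extends to all $\beta$, because the series converges locally uniformly by
(\ref{HS}). The last claim holds because $L_n^{(0)}$ and
$L_n^{(-1)}(y)=-\frac ynL_{n-1}^{(1)}(y)$ have only real zeros
(see \cite{Sz75}). \qed

For $p,q>0$ put
\begin{gather*}
\psi(p,q)=\sum_lx_l\frac{(1-\lambda_l^p)(1-\lambda_l^q)}{1-\lambda_l^{p+q}},
\qquad \Phi(p,q)=a(p+q)-\psi(p,q),\\
\kappa(p,q)=\frac{x\lambda^p(1-\lambda^q)^2}{(1-\lambda^{p+q})^2}\in\,]0,\infty[^m .
\end{gather*}
Differentiation gives $\partial_q\Phi(p,q)=a-\gamma\cdot\kappa(q,p)$. For each
fixed pair $(p,q)$, formula (\ref{HS}) implies
\begin{equation}\label{upper}
\sum_{k,j}\lambda^{pk+qj}\big(|Q_{kj}|^2+|d_{kj}|\big)
\le C\exp\big(-\psi(p,q)\Re\beta+C(|\beta|-\Re\beta)\big).
\end{equation}
We use this only for the pairs provided by the next lemma. They are chosen so
that the dominant terms have $A_k$ close to $1$ on the exponential scale.

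\begin{Lemma}\label{saddle}
There are $p,q>0$ with $\gamma\cdot\kappa(p,q)=a$ such that one of the following
holds:
\begin{enumerate}
\item[{\rm(I)}] $p=q\le1$;
\item[{\rm(II)}] $p>q=1$, and $\Phi(p,q')<\Phi(p,1)$ for some $q'\in\,]1,2]$.
\end{enumerate}
\end{Lemma}

\pf As $p\to0$ we have $\kappa(p,p)=x\lambda^p/(1+\lambda^p)^2\to x/4$, and
$\gamma\cdot x/4>a$ because $\gamma_l>1-\lambda_l$. If
$\gamma\cdot\kappa(1,1)\le a$, continuity therefore gives (I). Otherwise there is
a $p>1$ with $\gamma\cdot\kappa(p,1)=a$, since $\kappa(p,1)\to0$ as $p\to\infty$.
As $t/(1-t)^2$ increases on $]0,1[$, we have $\kappa_l(1,p)>\kappa_l(p,1)$ for
all $l$. Hence $\partial_q\Phi(p,1)<0$, and (II) holds. \qed

From now on $p$, $q$ and $q'$ are fixed in this way. We abbreviate
$\Phi=\Phi(p,q)$, $\psi=\psi(p,q)$, $\kappa=\kappa(p,q)$ and
$\kappa'=\kappa(q,p)$. Note that
\begin{equation}\label{inside}
\sqrt{\kappa_l}+\sqrt{\kappa_l'}
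=\sqrt{x_l}\,\frac{\lambda_l^{p/2}+\lambda_l^{q/2}}{1+\lambda_l^{(p+q)/2}}
<\sqrt{x_l}.
\end{equation}
This places the dominant terms in a range where $h_{kj}$ does not oscillate. We
show this by the induction which Heilmann and Lieb \cite{HeLi72} used for
matching polynomials.

\begin{Lemma}\label{ratio}
Let $u\in\C$, $\tau>1$ and $k,j\in\N_0$ satisfy $\tau(\sqrt k+\sqrt j)\le|u|$.
Then $h_{kj}=h_{kj}(u)\ne0$, and for $k\ge1$
\[
\tau|h_{k-1,j}|\le|h_{kj}|\le\frac{2|u|}{\sqrt k}\,|h_{k-1,j}|.
\]
The corresponding inequalities hold for the second index.
\end{Lemma}

\pf We use induction on $k+j$, starting from $h_{00}=e^{-u^2/2}$. Differentiating
(\ref{hgen}) in $z$ gives $\sqrt k\,h_{kj}=u\,h_{k-1,j}-\sqrt j\,h_{k-1,j-1}$.
By induction $|h_{k-1,j-1}|\le|h_{k-1,j}|\ne0$. So $\sqrt k\,|h_{kj}/h_{k-1,j}|$
lies between $|u|-\sqrt j\ge\tau\sqrt k$ and $|u|+\sqrt j\le2|u|$. The second
index is treated symmetrically. \qed

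For $\delta,r>0$ let $\cR_\delta$ be the box of all pairs of indices $(k,j)$ with
$|k-r\kappa|\le\delta r$ and $|j-r\kappa'|\le\delta r$. Put
\[
w_{kj}=A_k(r)^pA_j(r)^q\,d_{kj}(r).
\]

\begin{Prop}\label{weights}
There are $\delta_0,\eta,C>0$ such that the following holds for each
$\delta\in\,]0,\delta_0]$ and all sufficiently large $r$.
\begin{enumerate}
\item[{\rm(i)}] If $(k,j)\in\cR_{\delta_0}$, then $w_{kj}>0$, and
$C^{-1}\le|d_{kj}(\beta)/Q_{kj}(\beta)^2|\le C$ for $|\beta|\ge r$.
\item[{\rm(ii)}] $\sum_{(k,j)\notin\cR_{\delta_0}}|w_{kj}|\le e^{(\Phi-\eta)r}$.
\item[{\rm(iii)}] If $(k,j)\in\cR_\delta$, then $w_{kj}\ge e^{(\Phi-C\delta)r}$.
\end{enumerate}
\end{Prop}

\pf By (\ref{inside}) we can choose $\delta_0>0$ and $\tau>1$ such that on
$\cR_{\delta_0}$ one has $k_l,j_l\ge r/C$ and
$\tau(\sqrt{k_l}+\sqrt{j_l})\le\sqrt{rx_l}$. For $|\beta|\ge r$, Lemma
\ref{ratio} then gives $|h_{k_l-1,j_l-1}|\le\tau^{-2}|h_{k_lj_l}|$. This proves
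(i).

Put $\tilde w_{kj}=A_k(r)^pA_j(r)^qQ_{kj}(r)^2e^{-\Phi r}\ge0$. By (\ref{HS})
these numbers have the sum $\prod_l(1-\lambda_l^{p+q})^{-1}\ge1$. In (\ref{HS})
with $t=\lambda^p$, $t'=\lambda^q$, multiply one component $t_l$ by $e^y$. The
derivative of the exponent at $y=0$ is $r\kappa_l$, so for small real $y$
\[
\sum_{k,j}\tilde w_{kj}\,e^{y(k_l-r\kappa_l)}\le Ce^{Cry^2}.
\]
The same holds for $j_l-r\kappa_l'$. Take for $\pm y$ a small multiple of
$\delta$ and apply Markov's inequality. This gives
\begin{equation}\label{tail}
\sum_{(k,j)\notin\cR_\delta}\tilde w_{kj}\le Ce^{-\delta^2r/C}.
\end{equation}
Since $|w_{kj}|\le e^{\Phi r}\sum_\alpha\tilde w_{k-\alpha,j-\alpha}$, we obtain
(ii) from (\ref{tail}) with $\delta=\delta_0/2$.

By (\ref{tail}) some point of $\cR_\delta$ has
$\tilde w_{kj}\ge\frac12(2\delta r+1)^{-2m}$. Any other point of the box is
reached from it in at most $4m\delta r$ unit steps inside the box. By Lemma
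\ref{ratio} each step changes $\tilde w_{kj}$ by a factor between $C^{-1}$ and
$C$. Together with (i) this proves (iii). \qed

\section{Cancellations between Zeros and Poles}\label{cancel}

The solutions of $A_k(\beta)=1$ are the points
\[
\beta_{k,n}=\frac{k\cdot\gamma+2\pi in}{a},\qquad k\in\N_0^m,\ n\in\Z.
\]
The function $\varepsilon(\beta)$ decays exponentially in every sector
$|\arg\beta|\le\theta$ with $\theta<\arccos\frac c{b+c}$. There the zeros and
poles of $\zeta_R$ must lie close to these points.

\begin{Prop}\label{location}
Suppose $\det(1-\lambda^\alpha\cL_\beta)=0$ and $\varepsilon(\beta)\le\frac12$.
Then $|\beta-\beta_{k,n}|\le2\varepsilon(\beta)/a$ for some $k,n$. If moreover
$|\Im\beta|\le1/a$ and $\Re\beta$ is sufficiently large, then $\beta$ is real.
\end{Prop}

\pf By Theorem \ref{main}(3) there is a $k$ with
$|1-A_k|\le\varepsilon(\beta)$. Taking logarithms gives the first claim. For the
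second write $\beta=r+iy$, and choose a sign and a unit vector $\Psi$ with
$\lambda^\alpha(A\pm V)\Psi=\Psi$. Then
\[
1=e^{iay}t\pm\lambda^\alpha\langle V(\beta)\Psi,\Psi\rangle,\qquad
t=\lambda^\alpha\langle A(r)\Psi,\Psi\rangle>0,
\]
and so $t\ge\frac12$. The operator $V(r)$ is selfadjoint, and Cauchy's estimate
gives $\|V(\beta)-V(r)\|\le Ce^{-br}|y|$. Taking imaginary parts we get
$|\sin ay|\le Ce^{-br}|y|$. For large $r$ this forces $y=0$. \qed

In particular no factor of (\ref{zeta}) vanishes identically for $z=1$.

For $m>1$ many points $\beta_{k,n}$ may lie very close together, so we first
group them into clusters. Fix $\eta_0>0$ with $4\eta_0\le b$ and, in case (II),
with $\Phi(p,q')\le\Phi-5\eta_0$. Put $\eta_1=\frac12\,6^{-m}\eta_0$. In the rest
of this section
\[
k^0\in\N_0^m,\qquad r=k^0\cdot\gamma/a,
\]
and $r$ is large. All estimates are uniform in $k^0$.

\begin{Lemma}\label{cluster}
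There is a $\Delta$ with $e^{-\eta_0r}\le\Delta\le e^{-2\eta_1r}$ such that every
$k\in\N_0^m$ satisfies either $|k\cdot\gamma-ar|\le\Delta^5$ or
$|k\cdot\gamma-ar|>2\Delta$.
\end{Lemma}

\pf For $0\le i\le m+1$ put $\Delta_i=\exp(-6^{i-m}\eta_0r)$. Let $\Lambda_i$ be
the set of vectors $k-k^0$ with $k\in\N_0^m$ and
$|(k-k^0)\cdot\gamma|\le2\Delta_i$. These are integer vectors of norm at most
$Cr$. The spans of the $\Lambda_i$ form a decreasing chain of $m+2$ subspaces of
$\R^m$, so $\Lambda_i$ and $\Lambda_{i+1}$ have the same span for some $i\le m$.
Choose a basis of it in $\Lambda_{i+1}$. By Cramer's rule the coordinates of each
$k-k^0\in\Lambda_i$ in this basis are at most $Cr^m$ in modulus. Hence
$|(k-k^0)\cdot\gamma|\le Cr^m\Delta_i^6\le\Delta_i^5$, and we take
$\Delta=\Delta_i$. \qed

Let $\cC=\{k\in\N_0^m\mid|k\cdot\gamma-ar|\le\Delta^5\}$ be the cluster of
$k^0$, and define the entire function
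\[
\Theta(\beta)=\begin{cases}
\sum_{k,j\in\cC}d_{kj}(\beta)&\text{in case (I)},\\[3pt]
\sum_{k\in\cC}\sum_{j\in\N_0^m}d_{kj}(\beta)A_j(r)&\text{in case (II)}.
\end{cases}
\]
The next proposition shows that $\Theta$ is the leading obstruction to a complete
cancellation.

\begin{Prop}\label{criterion}
There is a $\theta_1>0$ with the following property. If $r$ is sufficiently
large, $|n|\le\theta_1r$ and
\begin{equation}\label{big}
|\Theta(\beta_{k^0,n})|\ge e^{(\Phi-\eta_1)r},
\end{equation}
then $\zeta_R$ has a zero and a pole in the disc
$|\beta-\beta_{k^0,n}|<\Delta/a$.
\end{Prop}

\pf We use the coordinate $v=a(\beta-\beta_{k^0,n})$, so that
$A_k=e^vA_k(r)=\exp(v+ar-k\cdot\gamma)$.

\emph{Step 1: estimates on the disc.} For $|v|\le\Delta$ we have
$\Re\beta=r+O(1)$ and $|\beta|-\Re\beta\le(2\pi\theta_1r+1)/a$. Choose $\theta_1$
so small that the factors containing $|\beta|-\Re\beta$ in $\varepsilon(\beta)$
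and in (\ref{upper}) are at most $Ce^{2\eta_1r}\le C\Delta^{-1}$. By the choice
of $\eta_0$ we then have
\begin{equation}\label{e1}
\varepsilon(\beta)\le C\Delta^3,\qquad
\sum_{k,j}|A_k|^p|A_j|^q\big(|Q_{kj}|^2+|d_{kj}|\big)\le C\Delta^{-1}e^{\Phi r},
\end{equation}
and in case (II) also
\begin{equation}\label{e2}
\sum_{k,j}|A_k|^p|A_j|^{q'}|d_{kj}|\le C\Delta^4e^{\Phi r}.
\end{equation}
Put $R_k=A_k/(1-A_k)$ and $R=e^v/(1-e^v)$. On the circle $|v|=\Delta$, Lemma
\ref{cluster} shows that $v+ar-k\cdot\gamma$ has modulus at least $\Delta/2$,
and its imaginary part is at most $\Delta$ in modulus. Since $q\le1$, this gives
\begin{equation}\label{e3}
|1-A_k|\ge\frac\Delta C\max(1,|A_k|),\qquad
|R_k|\le\frac C\Delta\min(1,|A_k|)\le\frac C\Delta|A_k|^q.
\end{equation}
For $k\notin\cC$ these bounds hold on the whole disc. For $k\in\cC$ we have, on
the circle,
\begin{equation}\label{e4}
\tfrac12\le|A_k|\le2,\qquad|R_k-R|\le C\Delta^3.
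\end{equation}

\emph{Step 2: a logarithm of $\zeta_R$ on the circle.} Put
$K_\alpha=(1-\lambda^\alpha A)^{-1}\lambda^\alpha V$. By (\ref{e1}), (\ref{e3})
and Proposition \ref{norm}, its trace norm is at most $C\Delta^2$. By
(\ref{dets}),
\[
\det(1-\lambda^\alpha\cL_\beta)=\det(1-\lambda^\alpha A)^2\det(1-K_\alpha^2).
\]
In $\prod_\alpha\det(1-\lambda^\alpha A)^{(-1)^\alpha}$ the factor $1-A_k$ has
the exponent $\sum_{\alpha\le k}(-1)^\alpha$, which vanishes unless $k=0$.
Therefore (\ref{zeta}) becomes
\begin{equation}\label{log}
(1-e^{a\beta})^2\zeta_R(\beta)=e^{G},\qquad
G=\sum_\alpha(-1)^\alpha\sum_{\nu\ge1}\frac1\nu\trace K_\alpha^{2\nu}.
\end{equation}

\emph{Step 3: the singular part of $G$.} Let $\Pi_\alpha$ be the orthogonal
projection onto the closed span of the $e_k$ with $k+\alpha\notin\cC$. Define
$G_0$ like $G$, with $\Pi_\alpha K_\alpha$ in place of $K_\alpha$. Since
(\ref{e3}) holds on the disc for $k\notin\cC$, the function $G_0$ is holomorphic
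in the disc and continuous on its closure. We have
$\trace K_\alpha^2=\sum_{k,j}R_{k+\alpha}R_{j+\alpha}Q_{kj}^2$. So the terms with
$\nu=1$ contribute
\begin{equation}\label{first}
\sum_{k,j\in\cC}d_{kj}R_kR_j+2\sum_{k\in\cC,\,j\notin\cC}d_{kj}R_kR_j
\end{equation}
to $G-G_0$.

For the other terms fix $\alpha$ and a point of the circle. Write
$\Pi=\Pi_\alpha$ and $\Pi'=1-\Pi$. Let $E$ be a diagonal square root of
$(1-\lambda^\alpha A)^{-1}$, and put $S=E^{-1}K_\alpha E=\lambda^\alpha EVE$. The
matrix of $S$ is symmetric, and $\|S\|\le C\Delta^2$. By (\ref{e1}), (\ref{e3})
and (\ref{e4}) the Hilbert-Schmidt norms satisfy
\[
\|S\Pi'\|_2^2=\|\Pi'S\|_2^2
=\sum_{k+\alpha\in\cC}\sum_j|R_{k+\alpha}R_{j+\alpha}|\,|Q_{kj}|^2
\le C\Delta^{-3}e^{\Phi r}.
\]
As $E$ commutes with $\Pi$, we have
\[
\trace K_\alpha^{2\nu}-\trace(\Pi K_\alpha)^{2\nu}
=\sum_{i=0}^{2\nu-1}\trace\big(\Pi'S^{2\nu-i}(\Pi S)^i\Pi'\big).
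\]
Each product on the right begins with $\Pi'S$, ends with $S\Pi'$ and contains
$2\nu-2$ further factors $S$. So the sum is at most
$2\nu\,C\Delta^{-3}e^{\Phi r}(C\Delta^2)^{2\nu-2}$ in modulus, and all terms with
$\nu\ge2$ together contribute $O(\Delta e^{\Phi r})$.

By (\ref{e1}), (\ref{e3}) and (\ref{e4}), replacing $R_k$ by $R$ for all
$k\in\cC$ changes (\ref{first}) by $O(\Delta e^{\Phi r})$ as well. Thus on the
circle
\begin{equation}\label{sing}
G=G_0+R^2\sum_{k,j\in\cC}d_{kj}+2R\sum_{k\in\cC,\,j\notin\cC}d_{kj}R_j
+O(\Delta e^{\Phi r}).
\end{equation}
Both sums are holomorphic in the disc, and $R$ has a simple pole at $v=0$ with
residue $-1$.

\emph{Step 4: a contour integral.} In case (I), formula (\ref{sing}) gives
\begin{equation}\label{int1}
\frac1{2\pi i}\oint_{|v|=\Delta}v\,G\,dv=\Theta(\beta_{k^0,n})+O(\Delta e^{\Phi r}).
\end{equation}
In case (II) we have $|R_j-A_j|=|A_jR_j|\le C\Delta^{-1}|A_j|^{q'}$ by
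(\ref{e3}), since $1<q'\le2$. By (\ref{e2}) we may therefore omit the first sum
in (\ref{sing}), replace $R_j$ by $A_j$ in the second, and extend the second over
all $j$. The total error is $O(\Delta^2e^{\Phi r})$. So
$G=G_0+2Re^v\Theta(\beta)+O(\Delta e^{\Phi r})$, and
\begin{equation}\label{int2}
\frac1{2\pi i}\oint_{|v|=\Delta}G\,dv=-2\Theta(\beta_{k^0,n})+O(\Delta e^{\Phi r}).
\end{equation}

The function $G$ is continuous on the circle, and $1-e^{a\beta}$ has no zero in
the disc. By (\ref{log}) and the argument principle, $\zeta_R$ has as many zeros
as poles in the disc. Suppose it has none. Then $G$ extends holomorphically to
the disc, and the integrals in (\ref{int1}) and (\ref{int2}) vanish. This gives
$|\Theta(\beta_{k^0,n})|\le C\Delta e^{\Phi r}\le Ce^{(\Phi-2\eta_1)r}$, which
contradicts (\ref{big}) for large $r$. \qed

On the real axis the required lower bound comes from positivity.

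\begin{Prop}\label{realbound}
For every $\omega>0$ there is a $\delta\in\,]0,\delta_0]$ such that
$\Theta(r)\ge e^{(\Phi-\omega)r}$ whenever $|k^0-r\kappa|\le\delta r$ and $r$ is
sufficiently large.
\end{Prop}

\pf For $k\in\cC$ we have $A_k(r)=1+O(\Delta^5)$, and $q=1$ in case (II). So each
term of $\Theta(r)$ equals $w_{kj}$ times a factor in $[\frac12,2]$. At least one
term belongs to $\cR_\delta$: in case (I), where $\kappa'=\kappa$, take
$(k^0,k^0)$, and in case (II) take $(k^0,\lfloor r\kappa'\rfloor)$. Proposition
\ref{weights} now gives
\[
\Theta(r)\ge\tfrac12e^{(\Phi-C\delta)r}-2e^{(\Phi-\eta)r}.
\]
It suffices to choose $\delta$ with $C\delta<\min(\omega,\eta)$. \qed

\section{Zeros and Poles of the Ruelle Zeta Function}

Off the real axis the terms of $\Theta$ may cancel each other. A classical
interpolation estimate will show that this cannot happen at too many of the
points $\beta_{k^0,n}$.

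\begin{Lemma}\label{interpolation}
Let $f$ be entire, and let $n_1<\dots<n_M$ be integers in $[-N,N]$, where
$M\ge1$ and $N>0$. Then
\[
|f(0)|\le e^{2N}\max_i|f(n_i)|+3^{-M}\max_{|y|=4N}|f(y)|.
\]
\end{Lemma}

\pf Hermite's interpolation formula reads
\[
f(0)=\sum_if(n_i)\prod_{j\ne i}\frac{n_j}{n_j-n_i}
+\frac1{2\pi i}\oint_{|y|=4N}f(y)\prod_j\frac{n_j}{n_j-y}\,\frac{dy}y.
\]
The product in the integral is at most $3^{-M}$ in modulus. The moduli of the
other products add up to at most
\[
\sum_{i=1}^M\frac{N^{M-1}}{(i-1)!\,(M-i)!}=\frac{(2N)^{M-1}}{(M-1)!}\le e^{2N}.
\]
\qed

We call $\gamma$ \emph{weakly Diophantine} if $k\cdot\gamma\ne0$ for all
$k\in\Z^m\setminus\{0\}$ and $|k\cdot\gamma|^{1/|k|}\to1$ as $|k|\to\infty$. This
is automatic for $m=1$. For $m>1$ it holds for almost all $\gamma$, by the
Borel-Cantelli lemma.

\begin{Thm}\label{zeros}
Let $m,J,\lambda$ be arbitrary, and let $N(T)$ be the number of zeros of
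$\zeta_R(\beta)$ in $|\beta|\le T$, counted with or without multiplicity.
\begin{enumerate}
\item[{\rm(1)}] If $\ell>(\gamma_1+\dots+\gamma_m)/a$, then every real interval
$[t,t+\ell]$ with $t$ sufficiently large contains a zero of $\zeta_R$.
\item[{\rm(2)}] For large $T$ one has $T^2/C\le N(T)\le CT^{m+1}$. The zeros do
not all lie within bounded distance of a finite union of lines.
\item[{\rm(3)}] Let $\gamma$ be weakly Diophantine. There is a $\delta>0$ such
that $\zeta_R$ has a zero within $e^{-2\eta_1r}/a$ of $\beta_{k,n}$ whenever
$r=k\cdot\gamma/a$ is sufficiently large, $|k-r\kappa|\le\delta r$ and
$|n|\le\theta_1r$. For large $T$,
\[
T^{m+1}/C\le N(T)\le CT^{m+1}.
\]
\end{enumerate}
All these statements hold for the poles as well.
\end{Thm}

\pf The arguments produce and count zeros and poles at the same time.

(1) For large $t$ take $k^0=\lfloor t\kappa\rfloor$. Since
$\gamma\cdot\kappa=a$, we have
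\begin{equation}\label{choice}
t-(\gamma_1+\dots+\gamma_m)/a\le r\le t,\qquad|k^0-r\kappa|\le C.
\end{equation}
Proposition \ref{realbound} with $\omega=\eta_1$ gives (\ref{big}) for $n=0$. By
Proposition \ref{criterion} there are a zero and a pole within $\Delta/a$ of $r$.
They are real by Proposition \ref{location}. As $\Delta\to0$, the claim follows.

(2) Keep this choice of $k^0$. From
$|\beta-r|^2=|\beta|^2+r^2-2r\Re\beta\ge2r(|\beta|-\Re\beta)$ and (\ref{upper})
we obtain, for all $\beta\in\C$,
\[
|\Theta(\beta)|\le C\sum_{k,j}A_k(r)^pA_j(r)^q|d_{kj}(\beta)|
\le C\exp\Big(\Phi r-\psi\Re(\beta-r)+\frac{C|\beta-r|^2}r\Big).
\]
Consider the entire function
\[
f(y)=e^{2\pi i\psi y/a}\,\Theta(r+2\pi iy/a)/\Theta(r),\qquad f(0)=1.
\]
By Proposition \ref{realbound}, for each $\omega>0$ and large $r$ we have
$|f(y)|\le C\exp(\omega r+C_1|y|^2/r)$, where $C_1$ does not depend on $\omega$.
Choose
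\[
\theta=\min\Big(\theta_1,\frac{\eta_1}4,\frac1{64C_1}\Big),\qquad
\omega=\frac\theta4.
\]
Suppose that (\ref{big}) fails for $M\ge1$ integers $n$ with $|n|\le\theta r$.
At these integers $|f(n)|\le e^{(\omega-\eta_1)r}$. Lemma \ref{interpolation}
with $N=\theta r$ gives
\[
1\le e^{(2\theta+\omega-\eta_1)r}+C\,3^{-M}e^{(\omega+16C_1\theta^2)r}
\le\tfrac12+C\,3^{-M}e^{\theta r/2}.
\]
Hence $M\le\theta r/2$ for large $r$. So for at least $\theta r$ integers
$|n|\le\theta r$, the disc of Proposition \ref{criterion} contains a zero and a
pole.

Now let $t$ run through an arithmetic progression with step
$1+(\gamma_1+\dots+\gamma_m)/a$. By (\ref{choice}) the corresponding values of
$r$ are at least $1$ apart. We obtain a set of zeros whose mutual distances are
bounded below, and at least $T^2/C$ of them lie in $|\beta|\le T$. A strip of
fixed width contains only $O(T)$ of these, so finitely many strips cannot contain
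them all. The same applies to the poles.

The upper bound follows from the usual growth estimate for Fredholm determinants
(cf.\ \cite{Fr86}). By Lemma \ref{singular} the operators
$e^{a\beta}(1\pm Q)\Gamma_{\sqrt\lambda}$ have norm at most $e^{CT}$ for
$|\beta|\le T$ and $T\ge1$. Multiplying them on the left by
$\Gamma_{\sqrt\lambda}$ gives $A\pm V$. So (\ref{dets}) yields
\[
\ln|\det(1-\lambda^\alpha\cL_\beta)|
\le2\sum_{k\in\N_0^m}\ln\big(1+e^{CT}\lambda^{k/2}\big)\le CT^{m+1}.
\]
By Jensen's formula each determinant in (\ref{zeta}) has $O(T^{m+1})$ zeros in
$|\beta|\le T$.

(3) Every $k\in\cC$ satisfies $|k-k^0|\le Cr$ and
$|(k-k^0)\cdot\gamma|\le e^{-10\eta_1r}$. As $\gamma$ is weakly Diophantine, this
forces $\cC=\{k^0\}$ for large $r$. Take $\delta$ from Proposition
\ref{realbound} with $\omega=\eta_1/2$, and let $|k^0-r\kappa|\le\delta r$. By
Proposition \ref{Laguerre}, combined in case (I) with Proposition
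\ref{weights}(i), we have for all $n$
\[
|\Theta(\beta_{k^0,n})|\ge\Theta(r)/C\ge e^{(\Phi-\eta_1)r}.
\]
So Proposition \ref{criterion} applies to all $|n|\le\theta_1r$. The resulting
discs are pairwise disjoint by Lemma \ref{cluster}, because every cluster
consists of one index. The admissible pairs $(k^0,n)$ include all sufficiently
distant lattice points of an open cone about $(\kappa,0)$ in $\R^{m+1}$. This
gives $N(T)\ge T^{m+1}/C$, and the upper bound was proved in (2). \qed

\begin{Ex}
Let $m=1$. Then $\kappa=a/\gamma$, so $k=r\kappa$ for every $k$. For each
$0<\lambda<1$, every sufficiently distant point of the lattice
$(\gamma\Z+2\pi i\Z)/a$ in a fixed sector around the positive axis is therefore
exponentially close to a zero and to a pole of $\zeta_R$, and $N(T)$ has exact
order $T^2$.

For $J=1$ and $\lambda=\frac12$ we have $a=1$, and these points are
$k\ln2+2\pi in$. The points $\ln2+2\pi in$, which appear in \cite{HiMa01} as
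trivial zeros, form the column $k=1$ of the same lattice. \qed
\end{Ex}

\begin{thebibliography}{HiMa02}

\bibitem[Ba61]{Ba61} G. Baker. One-dimensional order-disorder model which
approaches a second-order phase transition. Phys. Rev. \underline{122},
1477--1484 (1961).

\bibitem[Fo89]{Fo89} G.B. Folland. \textit{Harmonic Analysis in Phase Space.}
Princeton University Press, 1989.

\bibitem[Fr86]{Fr86} D. Fried. The zeta functions of Ruelle and Selberg I.
Ann. Sci. \'Ecole Norm. Sup. \underline{19}, 491--517 (1986).

\bibitem[Gr55]{Gr55} A. Grothendieck. Produits tensoriels topologiques et espaces
nucl\'eaires. Mem. Amer. Math. Soc. \underline{16} (1955).

\bibitem[Gu82]{Gu82} M. Gutzwiller. The quantization of a classically ergodic
system. Physica \underline{5D}, 183--207 (1982).

\bibitem[HeLi72]{HeLi72} O. Heilmann, E. Lieb. Theory of monomer-dimer systems.
Commun. Math. Phys. \underline{25}, 190--232 (1972).

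\bibitem[HiMa01]{HiMa01} J. Hilgert, D. Mayer. The dynamical zeta function and
transfer operators for the Kac-Baker model. arXiv:math/0111063 (2001). In
\textit{Complex Analysis and Dynamical Systems}, Contemp. Math. \underline{364}
(2004).

\bibitem[HiMa02]{HiMa02} J. Hilgert, D. Mayer. Transfer operators and dynamical
zeta functions for a class of lattice spin models. Commun. Math. Phys.
\underline{232}, 19--58 (2002).

\bibitem[HiRi08]{HiRi08} J. Hilgert, F. Rilke. Meromorphic continuation of
dynamical zeta functions via transfer operators. J. Funct. Anal.
\underline{254}, 476--505 (2008).

\bibitem[Ka59]{Ka59} M. Kac. On the partition function of a one-dimensional gas.
Phys. Fluids \underline{2}, 8--12 (1959).

\bibitem[Ma80]{Ma80} D. Mayer. \textit{The Ruelle-Araki Transfer Operator in
Classical Statistical Mechanics.} Lect. Notes in Physics \underline{123},
Springer, Berlin, 1980.

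\bibitem[Mo89]{Mo89} B. Moritz. \textit{Die Transferoperator-Methode in der
Behandlung des Kacschen Spinmodells.} Diplomarbeit, RWTH Aachen, 1989. Quoted
from \cite{HiMa01}.

\bibitem[Ri06]{Ri06} F. Rilke. \textit{Transfer Operators and Zeta Functions for
Spin Chains.} Dissertation, Universit\"at Paderborn, 2006.

\bibitem[Si05]{Si05} B. Simon. \textit{Trace Ideals and Their Applications.}
2nd ed., Amer. Math. Soc., 2005.

\bibitem[Sz75]{Sz75} G. Szeg\H{o}. \textit{Orthogonal Polynomials.} 4th ed.,
Amer. Math. Soc., 1975.

\end{thebibliography}
\end{document}
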